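# A short proof of the universality theorem for Kähler normal coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentsch and Weingart proved that the transition map between Riemannian and Kähler normal coordinates is a universal power series in the complex structure, the curvature tensor and its covariant derivatives. We prove this in about a page from the Ricci identity. The proof applies to every connection that preserves the complex structure. We also give an explicit integral equation for the series and deduce from it their closed formula on Hermitian symmetric spaces.

## 1. Introduction

Let $(M,g,I)$ be a Kähler manifold with Levi-Civita connection $\nabla$ and curvature $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Fix $p\in M$ and regard $V=T_pM$ as a complex vector space by means of $I$. A holomorphic chart $z$ near $p$ with values in $V$ is *anchored* if $z(p)=0$ and $dz_p=\mathrm{id}$.

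The *Kähler normal chart* of Bochner [1] is the unique anchored chart in which some Kähler potential has Taylor series

$$\theta=g_p(z,z)+(\text{terms of degree at least 2 in } z \text{ and at least 2 in }\bar z).\tag{1}$$

For a real analytic metric this chart converges. For a smooth metric it is to be read as a formal power series, which does not affect our computations with Taylor series at $p$. The *difference element* $K$ is defined near $0\in V$ by

$$K=\exp_p^{-1}\circ\, z^{-1},\qquad K^{-1}=z\circ\exp_p .$$

A *composition polynomial* in $X_1,\dots,X_k$ is a rational linear combination of expressions obtained by composing the multilinear maps $I,R,\nabla R,\nabla^2R,\dots$ at $p$, with each $X_j$ used exactly once. An example is $I\,R_{X_2,\,R_{X_1,IX_3}X_4}X_5$. Neither traces nor the metric may occur. A $k$-linear map $V^k\to V$, defined for every $(M,p)$, is *universal* if one and the same composition polynomial gives it for all $(M,p)$, in all dimensions.

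**Theorem 1** (Jentsch–Weingart [6, Theorem 4.6]). *Every homogeneous term of the Taylor series of $K$ and of $K^{-1}$ at $0$ has the form $F(X,\dots,X)$ with $F$ universal.*

### Previous work

Higashijima, Itou and Nitta [4, Appendix B] stated that the coefficients of the transition map are tensors built from the metric, the curvature and its covariant derivatives. The related fact that the jets of $g$ in the normal chart are polynomials in these tensors is treated in [5] and [10, §2].

The only complete proof of Theorem 1 known to me is that of [6]. It first derives an equation for the differential of $\exp_p$ from the Jacobi equation. It then builds a complex of "special alternating forms" and partially inverts its Laplacian. This determines each term of $K$ up to a holomorphic vector field. Finally it removes that ambiguity using a differential equation for the potential, a weight grading and an exact sequence.

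The same paper extends the theorem to torsion-free complex connections with curvature of type $(1,1)$, gives a recursion for $K^{-1}$, and computes $K$ on Hermitian symmetric spaces.

### What is new

The main contribution is the proof of Theorem 1 in §2, which is complete in itself. It uses none of the tools just listed, and it does not express the jets of the metric in terms of curvature. We covariantly differentiate the chart $z$ itself and argue as follows.

> Modulo universal terms, $\nabla^kz$ is symmetric. It is complex linear in its last argument, hence, modulo universal terms, in all its arguments. But Bochner's normalization makes its complex multilinear part vanish.

The remaining sections are supplements. In §3 the same proof removes the hypotheses on torsion and curvature type from the extension in [6]. In §4 we obtain an integral equation with explicit coefficients for $K^{-1}$. In §5 we solve it on symmetric spaces, which reproves the other principal result of [6].

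### Notation

Each new covariant derivative occupies the first slot:
$$\nabla^kz(X_1,\dots,X_k)=(\nabla_{X_1}\nabla^{k-1}z)(X_2,\dots,X_k).$$
Here $z$ is a function with values in the fixed complex vector space $V$, so it is just a tuple of complex functions. Tensors are extended complex multilinearly to complexified tangent vectors. We write $X^{1,0}=\frac12(X-iIX)$.

## 2. Proof of Theorem 1

Put $z_k=(\nabla^kz)_p\colon V^k\to V$, so that $z_0=0$ and $z_1=\mathrm{id}$. Along a geodesic $\gamma$ we have $\frac{d^k}{dt^k}z(\gamma)=\nabla^kz(\dot\gamma,\dots,\dot\gamma)$. The Taylor series of $K^{-1}$ is therefore

$$K^{-1}X=\sum_{k\ge1}\frac1{k!}\,z_k(X,\dots,X).\tag{2}$$

We need three facts.

**(a) Holomorphy.** Differentiating $dz(IX)=I\,dz(X)$ and using $\nabla I=0$ gives

$$\nabla^kz(X_1,\dots,X_{k-1},IX_k)=I\,\nabla^kz(X_1,\dots,X_k).$$

**(b) The Ricci identity.** Every covariant $m$-tensor $Q$ satisfies

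$$(\nabla^2_{X,Y}Q-\nabla^2_{Y,X}Q)(Z_1,\dots,Z_m)=-\sum_{j=1}^m Q(Z_1,\dots,R_{X,Y}Z_j,\dots,Z_m).$$

Take $Q=\nabla^mz$ and differentiate $l$ more times. With $W=(W_1,\dots,W_l)$ and $Z=(Z_1,\dots,Z_m)$, the Leibniz rule gives

$$\begin{aligned}
&\nabla^{l+2+m}z(W,X,Y,Z)-\nabla^{l+2+m}z(W,Y,X,Z)\\
&\qquad=-\sum_{j=1}^m\ \sum_{A\sqcup B=\{1,\dots,l\}}\nabla^{|A|+m}z\bigl(W_A,Z_1,\dots,(\nabla^{|B|}_{W_B}R)_{X,Y}Z_j,\dots,Z_m\bigr),
\end{aligned}\tag{3}$$

where $W_A$ and $W_B$ are the corresponding subsequences of $W$. Only lower derivatives of $z$ occur on the right.

**(c) Normalization.** *For $k\ge2$, the map $z_k$ vanishes when all its arguments have type $(1,0)$.*

This is known (compare [4, §3.3] and [7, §2.9]), and the proof is short. Write $\partial_a=\partial/\partial z^a$. Let $\mathfrak a$ be the ideal of Taylor series generated by the $\bar z^a$. It is stable under each $\partial_a$. By (1), $\partial_a\partial_b\partial_{\bar d}\theta\in\mathfrak a$. So the Christoffel symbols $\Gamma_{ab}^c=g^{c\bar d}\partial_ag_{b\bar d}$ in $\nabla_{\partial_a}\partial_b=\Gamma^c_{ab}\partial_c$ lie in $\mathfrak a$. Induction on $k$ now gives

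$$\nabla^kz(\partial_{a_1},\dots,\partial_{a_k})=\partial_{a_1}\cdots\partial_{a_k}z\pmod{\mathfrak a}.$$

The right side is zero for $k\ge2$, and elements of $\mathfrak a$ vanish at $p$. This proves (c).

**Each $z_k$ is universal.** This is clear for $k=1$. Let $k\ge2$ and suppose that $z_1,\dots,z_{k-1}$ are universal. For $k$-linear maps, write $F\equiv G$ if $F-G$ is universal. This relation is preserved by permutations $\sigma$ of the arguments. It is also preserved by the operators

$$(P_jF)(X_1,\dots,X_k)=\tfrac12\bigl(F(X_1,\dots,X_k)-I\,F(X_1,\dots,IX_j,\dots,X_k)\bigr),$$

which replace the argument $X_j$ by $X_j^{1,0}$.

By (3) and the induction hypothesis, $\sigma z_k\equiv z_k$ for every adjacent transposition $\sigma$, and hence for every permutation. By (a), $P_kz_k=z_k$. Since $P_j=\sigma P_k\sigma$, where $\sigma$ exchanges $j$ and $k$, it follows that $P_jz_k\equiv z_k$ for all $j$. Therefore, by (c),

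$$z_k\equiv P_1\cdots P_k\,z_k=0 .\tag{4}$$

So $z_k$ is universal, and (2) proves the theorem for $K^{-1}$.

Finally, the identity $K^{-1}\circ K=\mathrm{id}$ shows that the homogeneous terms of $K$ satisfy $K_1X=X$ and

$$K_kX=-\sum_{j=2}^k\frac1{j!}\sum_{\substack{r_1+\dots+r_j=k\\ r_1,\dots,r_j\ge1}}z_j(K_{r_1}X,\dots,K_{r_j}X)\qquad(k\ge2).$$

The theorem for $K$ follows by induction. ∎

## 3. Arbitrary complex connections

Let $(M,I)$ be a complex manifold and $\nabla$ any connection with $\nabla I=0$. Let $T$ be its torsion. The Chern connection of a Hermitian metric is an example.

For an anchored chart $z$, let $h_z$ be the holomorphic part of the Taylor series of $z\circ\exp_p$. It is obtained by deleting all monomials that contain a conjugate variable. Call $z$ *normal* if $h_z=\mathrm{id}$. Formula (2) still holds, so normality means

$$z_k(v,\dots,v)=0\qquad(k\ge2,\ v\in V^{1,0}).\tag{5}$$

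For a holomorphic change of anchored chart $\phi$ we have $h_{\phi\circ z}=\phi\circ h_z$. Hence there is exactly one formal normal chart, namely $h_\zeta^{-1}\circ\zeta$ for any anchored chart $\zeta$. It converges if $\nabla$ is real analytic. This is the construction of the holomorphic exponential map in [3] and [7]. By (c), it gives Bochner's chart in the Kähler case.

For the connections they consider, Jentsch and Weingart require instead that the holomorphic part of $K$ be the identity. The two conditions are equivalent. Indeed, by (a), $K^{-1}$ has no purely antiholomorphic terms. Its complexification therefore preserves $V^{1,0}$ and restricts there to $h_z$. So the holomorphic part of $K$ is $h_z^{-1}$.

**Theorem 2.** *Theorem 1 holds for the normal chart of every connection with $\nabla I=0$ on a complex manifold, provided $T,\nabla T,\nabla^2T,\dots$ are also allowed in composition polynomials.*

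*Proof.* Fact (a) is unchanged. The Ricci identity acquires the extra term $-\nabla_{T(X,Y)}Q$, so the right side of (3) still involves only lower derivatives of $z$. As before, $\sigma z_k\equiv z_k$ and $P_jz_k\equiv z_k$. Replace (4) by

$$z_k\equiv\frac1{k!}\sum_\sigma\sigma P_1\cdots P_k\,z_k=0,$$

where the equality is the polarization of (5). The rest of the proof is unchanged. ∎

## 4. An explicit equation for the series

From now on assume that $T=0$ and that $R_{u,v}=0$ whenever $u,v$ both have type $(1,0)$. These are the *balanced* connections of [6]. They include the Levi-Civita connections of Kähler metrics.

Write $X=x+\bar x$ with $x=X^{1,0}$. In a list of arguments, $X^a$ stands for $a$ copies of $X$. For $v\in V^{1,0}$ define the $V^{1,0}$-valued formal series

$$\xi(t,v)=x+\sum_{a,b\ge0}\frac{t^a}{a!\,(b+2)!}\,\bigl(\nabla^{a+b}_{X^a,\,v^b}R\bigr)_{v,\bar x}\,v .$$

**Theorem 3.** *The equation*

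$$v(t)=\int_t^1\xi(\tau,v(\tau))\,d\tau\tag{6}$$

*has a unique solution among $V^{1,0}$-valued power series in $X$ with no constant term and with coefficients polynomial in $t$. The Taylor series of $(K^{-1}X)^{1,0}$ is $v(0)$.*

The key identity (7) below says that the covariant Taylor series of a holomorphic function is flat for Kapranov's connection. See [7, §§2.8–2.9] and [2], and compare [6, Corollary 4.12]. We derive it directly from (3) and then integrate it along a geodesic.

*Proof.* Equation (6) gives the linear term $(1-t)x$ and expresses every higher term of $v(t)$ through terms of lower degree. This proves existence and uniqueness.

Identify the target $V$ of $z$ with $V^{1,0}$ by $X\mapsto x$. We first work at an arbitrary point of the chart. Since $I$ is parallel, every derivative of $R$ also has type $(1,1)$ in its two form arguments. So by (3), adjacent arguments of type $(1,0)$ in $\nabla^kz$ commute. Put $\rho_b=(\nabla^b_{v^b}R)_{v,\bar x}v$. For $l+m=k-1$, formula (3) becomes

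$$\nabla^{k+1}z(v^l,\bar x,v^{m+1})-\nabla^{k+1}z(v^{l+1},\bar x,v^m)=m\sum_{b=0}^{k-2}\binom lb\nabla^{k-1-b}z(v^{k-2-b},\rho_b).$$

Sum over $l=0,\dots,k-1$. The left side telescopes, and $\nabla^{k+1}z(v^k,\bar x)=0$ by (a). On the right use

$$\sum_{l=0}^{k-1}(k-1-l)\binom lb=\binom k{b+2},$$

which counts the $(b+2)$-subsets of $\{0,\dots,k-1\}$ by their second largest element. Adding $\nabla^{k+1}z(x,v^k)=\nabla^{k+1}z(v^k,x)$ and dividing by $k!$, we obtain for all $k\ge0$

$$\frac1{k!}\nabla^{k+1}z(X,v^k)=\frac1{k!}\nabla^{k+1}z(v^k,x)+\sum_{j+b+2=k}\frac1{j!\,(b+2)!}\nabla^{j+1}z(v^j,\rho_b).\tag{7}$$

Now set

$$F(t,v)=\sum_{a,k\ge0}\frac{t^a}{a!\,k!}\,z_{a+k}(X^a,v^k).$$

Evaluate (7) along $\exp_p(tX)$, with $X$ and $v$ parallel. Expand in $t$ and sum over $k$. The result is $\partial_tF=d_vF(\xi)$, where $d_v$ is the differential in the variable $v$.

The solution of (6) satisfies $\dot v=-\xi(t,v)$ and $v(1)=0$. Thus $F(t,v(t))$ is independent of $t$. At $t=0$ it equals $v(0)$, by (5). At $t=1$ it equals $F(1,0)$, which is the series (2). ∎

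For example, the part of $(K^{-1}X)^{1,0}$ produced by the first iteration of (6) is found from the integral $\int_0^1\tau^a(1-\tau)^{b+2}d\tau=a!\,(b+2)!/(a+b+3)!$. A second iteration gives

$$(K^{-1}X)^{1,0}=x+\sum_{a,b\ge0}\frac{(\nabla^{a+b}_{X^a,\,x^b}R)_{x,\bar x}\,x}{(a+b+3)!}+\frac1{30}R_{x,\bar x}R_{x,\bar x}\,x+\cdots.$$

The omitted terms have degree at least six and at least two curvature factors. Since $R_{x,\bar x}=\frac i2R_{X,IX}$, the cubic term of $K^{-1}X$ is $\frac1{12}R_{X,IX}IX$, as in [6].

## 5. Symmetric spaces

Following [6], let $\mathrm{ad}^2IX$ denote the operator $A\mapsto R_{IX,A}IX$ on $V$. An even power series in $\mathrm{ad}\,IX$ means the corresponding series in this operator.

**Theorem 4** (Jentsch–Weingart [6, Theorem 5.3]). *If $\nabla R=0$, in particular on every Hermitian locally symmetric space, then for $X$ near $0$*

$$K^{-1}X=\frac{\tanh(\frac12\mathrm{ad}\,IX)}{\frac12\mathrm{ad}\,IX}\,X,\qquad KX=\frac{\operatorname{artanh}(\frac12\mathrm{ad}\,IX)}{\frac12\mathrm{ad}\,IX}\,X .$$

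For bounded symmetric domains, the tanh formula for the exponential map is classical. So is the calculus of odd powers in a Jordan triple system that we use; see Loos [9]. We prove the one identity from that calculus that we need.

For $u,v\in V^{1,0}$ let $D(u,v)=\frac12R_{u,\bar v}$, acting on $V^{1,0}$. Then

$$D(u,v)w=D(w,v)u,\tag{8}$$

$$[D(u,v),D(w,y)]=D(D(u,v)w,\,y)-D(w,\,D(v,u)y).\tag{9}$$

Here (8) is the first Bianchi identity together with $R_{w,u}=0$. Identity (9) says that $R_{u,\bar v}$ annihilates $R$ as a derivation, which follows from $\nabla R=0$. Its last term uses $R_{u,\bar v}\bar y=-\overline{R_{v,\bar u}y}$.

Put $L=D(x,x)$, $x_j=L^jx$ and $D_{j,k}=D(x_j,x_k)$.

**Lemma.** $D_{j,k}\,x_l=x_{j+k+l+1}$ *for all $j,k,l\ge0$.*

*Proof.* We show by induction on $n$ that $D_{j,k}x=x_{n+1}$ whenever $j+k=n$. This is clear for $n=0$. Assume it for $n$, and put $E=D_{n+1,0}-D_{0,n+1}$. For $j+k=n$, identity (9) gives

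$$[D_{j,k},L]=E,\qquad [L,D_{j,k}]=D_{j+1,k}-D_{j,k+1}.$$

Summing the second equation over the $n+1$ pairs $(j,k)$ yields $-(n+1)E=E$. So $E=0$.

Thus $D_{j,k}$ commutes with $L$, and every $D_{j',k'}$ with $j'+k'=n+1$ equals $D_{n+1,0}$. By (8), $D_{n+1,0}x=Lx_{n+1}=x_{n+2}$, which completes the induction. Finally, $D_{j,k}x_l=L^lD_{j,k}x=x_{j+k+l+1}$. ∎

*Proof of Theorem 4.* For an odd real power series $\phi(s)=\sum_jc_js^{2j+1}$, put $\phi[x]=\sum_jc_jx_j$. The Lemma says that

$$D(\phi[x],\psi[x])\,\chi[x]=(\phi\psi\chi)[x].\tag{10}$$

It follows that $(\phi[x])_j=(\phi^{2j+1})[x]$, and hence $\psi[\phi[x]]=(\psi\circ\phi)[x]$.

Since $\nabla R=0$, equation (6) is the Riccati equation

$$-\dot v=x+D(v,x)v,\qquad v(1)=0 .$$

The series $\phi_t(s)=\tan((1-t)s)$ satisfies $-\partial_t\phi_t=s+s\phi_t^2$ and $\phi_1=0$. By (10), the solution is $v(t)=\phi_t[x]$. Therefore

$$(K^{-1}X)^{1,0}=\tan[x],\qquad (KX)^{1,0}=\arctan[x].$$

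To return to real notation, put $X_j=x_j+\bar x_j$. Since $IX=ix-i\bar x$, the Lemma gives

$$(R_{IX,X_j}IX)^{1,0}=-2D_{0,j}x-2D_{j,0}x=-4x_{j+1}.$$

So $X_j=(-\frac14\mathrm{ad}^2IX)^jX$. The identities $\tan(is)=i\tanh s$ and $\arctan(is)=i\operatorname{artanh}s$ now give both formulas as identities of Taylor series.

They hold near $0$ because $K$ is real analytic. Indeed, a torsion-free connection with $\nabla R=0$ is analytic in exponential coordinates [8, Ch. VI, §7]. The parallel tensor $I$ is then analytic in these coordinates, and hence so are the holomorphic functions. ∎
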